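\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Hopf algebras of prime dimension]{Roots of the canonical element and Hopf algebras of prime dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Etingof's bound on the characteristic of a Hopf algebra of prime dimension which is not commutative and cocommutative. We obtain it in the strongest form, due to Guo, Li and Lu: no such Hopf algebra exists. The main simplification is a proof of their trace formula from an elementary congruence for traces of powers of matrices.
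\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main result of \cite{E} on Hopf algebras. That result (\cite{E}, Theorem 8.6) concerns a Hopf algebra $H$ of prime dimension $p$ over a field of characteristic $q>2$. It states that if $H$ is not commutative and cocommutative then
\begin{equation}\label{bound}
\frac{p}{q+2}>\max\left(\frac{14}{3},\min(9,\phi(p))\right),
\end{equation}
where $\phi(x)=2^{-2/3}\exp\left(\frac12W(2^{13/3}\log x)\right)$ and $W$ is the Lambert function. We show that $H$ is always commutative and cocommutative (Theorem \ref{main}), which contains this statement (Corollary \ref{cor}).

Theorem \ref{main} was known for $q=0$ by \cite{Z}, for $q>p$ by \cite{EG}, and for $q=2$ or $p<4q$ by \cite{NW}. Etingof obtained \eqref{bound} from estimates for Frobenius-Perron dimensions and a case analysis of small projective modules. The general case was recently settled by X. Guo, Y. Li and W. Lu \cite{GLL}, and theirs is the work closest to ours. They prove a formula for the Brauer traces of powers of the canonical element $U\in H\otimes H^*$, extending a formula of \cite{KSZ} for Frobenius-Schur indicators. They then use it to find an eigenvalue of $U$ of order divisible by $p$, and finish by counting multiplicities. We follow this plan; the formula and the plan are due to them.

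Our contribution is a simpler proof of the formula, which is the technical core of \cite{GLL}. To compute the Brauer trace of $U^n$ on $X\otimes H^*$, one lifts $U$ to characteristic zero as a matrix and compares two traces modulo a large power $m$ of $q$. In \cite{GLL} one of the traces is taken on $X^{\otimes nm}$, where the cyclic shift has order divisible by $q$. This calls for a congruence for traces twisted by a permutation of $q$-power order, and for a computation of the submatrix indexed by its fixed points (\cite{GLL}, Lemma 3.1 and Subsection 3.3). We stay on $X^{\otimes n}$, and both steps disappear. The reason is that for \emph{any} lift $\widetilde U$ the product $\widetilde U_{01}\cdots\widetilde U_{0m}$ is already an $m$-th power:
$$
\widetilde U_{01}\widetilde U_{02}\cdots\widetilde U_{0m}=(\widetilde U_{01}\sigma)^m,
$$
where $\sigma$ is a cyclic permutation of tensor factors. So both traces are traces of $m$-th powers, and one elementary congruence evaluates them both. Factorizations of this kind are familiar from helical transfer matrices \cite{KW} and from the rotation operators of \cite{NS}; the new point is their use in computing Brauer traces. We also reduce the count of multiplicities to a single chain of inequalities, which avoids the minimal choice and the case distinction made in \cite{GLL}.

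Nothing from \cite{E} or \cite{GLL} is assumed. Apart from textbook facts, we quote only the case $q=p$ from \cite{NW}, on which both of those papers also rely. We do not consider the results of \cite{E} on $\mathbb Z_+$-rings and quasi-Hopf algebras.

Section 2 contains two auxiliary lemmas. Section 3 proves the trace formula. Section 4 applies it to Hopf algebras of dimension $p$ and deduces \eqref{bound}.

\section{Auxiliary lemmas}

In Sections 2 and 3, $\kk=\overline{\mathbb F}_q$ and $H$ is a Hopf algebra over $\kk$ of dimension $N$ not divisible by $q$. We set $B=H^*$ and identify $B^*$ with $H$. Modules are finite dimensional left modules, and $\kk$ also denotes the trivial module.

\subsection{The canonical element and the regular character}
Let $h_i$ and $h^i$ be dual bases of $H$ and $B$, and let $U=\sum_ih_i\otimes h^i\in H\otimes B$. This element is invertible, with inverse $(S\otimes\id)(U)$. By the definition of the dual Hopf algebra,
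\begin{equation}\label{can}
(\Delta\otimes\id)(U)=U_{13}U_{23},\quad (\id\otimes\Delta)(U)=U_{12}U_{13},\quad (\id\otimes\varepsilon)(U)=1.
\end{equation}
If $X$ is an $H$-module and $Y$ is a $B$-module, then $U$ acts on $X\otimes Y$. Its eigenvalues, counted with algebraic multiplicities, depend only on the composition factors of $X$ and $Y$. Exchanging $H$ and $B$ only flips the two components of $U$.

Call $z\in H$ a \emph{trace} if $z(bb')=z(b'b)$ for all $b,b'\in B$. An example is the regular character $\chi(b)=\Tr(L_b)$, where $L_b$ is left multiplication by $b$ on $B$. Put $e=\chi/N\in H$. The following facts are known; cf. \cite{LR} and \cite{GLL}, Subsection 2.2 and Lemma 4.1.

\begin{lemma}\label{idem}
(i) For any $B$-module $Y$, the $B$-module $B\otimes Y$ is free of rank $\dim Y$. The same holds with $H$ in place of $B$.

(ii) The element $e$ is a nonzero idempotent, and $e\ne1$ if $N>1$.
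\end{lemma}

\begin{proof}
(i) The map $w(x\otimes y)=x_1\otimes x_2y$ is an automorphism of $B\otimes B$, with inverse $x\otimes y\mapsto x_1\otimes S(x_2)y$. It commutes with right multiplication in the second factor, so it is a unit of the algebra $\End_\kk(B)\otimes B$. In this algebra
\begin{equation}\label{conj}
w(L_b\otimes1)w^{-1}=L_{b_1}\otimes b_2,\qquad b\in B.
\end{equation}
Letting both sides act on $B\otimes Y$ gives (i).

(ii) If $z$ is a trace, then applying $\Tr\otimes z$ to \eqref{conj} gives $ez=z(1)e$. Since $e(1)=1$, we get $e^2=e\ne0$.

If $e=1$, it follows that every trace is a multiple of the counit of $B$. Irreducible characters are linearly independent, so $\kk$ is the only simple $B$-module, and the augmentation ideal $I\subset B$ is nilpotent. The algebra $B/I^2$ is commutative, so every linear form on it gives a trace. Hence $I=I^2$, so $I=0$ and $N=1$.
\end{proof}

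\subsection{Brauer traces}
Let $\cO$ be the ring of Witt vectors of $\kk$ (\cite{S}, Chapter II). It is a discrete valuation ring of characteristic zero with maximal ideal $q\cO$ and residue field $\kk$. Each $\lambda\in\kk^\times$ lifts to a unique root of unity $[\lambda]\in\cO$ of order prime to $q$, and we set $[0]=0$. The map $\lambda\mapsto[\lambda]$ is multiplicative. The \emph{Brauer trace} of an operator $A$ on a $\kk$-vector space $V$, with eigenvalues $\lambda_1,\dots,\lambda_{\dim V}$, is
$$
\Br(A)=\Br(A|V)=\sum_j[\lambda_j]\in\cO.
$$
A bar denotes reduction modulo $q$. The next congruence is classical (it is essentially the untwisted case of \cite{GLL}, Lemma 3.1). Note that the modulus does not depend on the size of the matrix.

\begin{lemma}\label{cong}
For any square matrix $A$ over $\cO$ and any $m\ge1$,
$$
\Tr(A^m)\equiv\Br(\overline A^{\,m})\pmod{m\cO}.
$$
\end{lemma}

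\begin{proof}
After conjugating $A$ over $\cO$, we may assume that $\overline A$ is triangular. Then $A=A_0+qC$, where $A_0$ is triangular with diagonal entries of the form $[\lambda]$. Let
$$
f(x)=\Tr\big((A_0+xC)^m\big)=\sum_jf_jx^j,
$$
so that $f(q)=\Tr(A^m)$ and $f(0)=\Br(\overline A^{\,m})$. Since $f'(x)=m\Tr((A_0+xC)^{m-1}C)$, we have $jf_j\in m\cO$. But $q^j/j\in\cO$ for $j\ge1$, so $f_jq^j\in m\cO$ for all $j\ge1$.
\end{proof}

\section{The trace formula}

Let $X$ be an $H$-module, and let $\tau$ be the cyclic shift $x_1\otimes\dots\otimes x_n\mapsto x_2\otimes\dots\otimes x_n\otimes x_1$ of $X^{\otimes n}$. For matrices over any commutative ring one has
\begin{equation}\label{shift}
\Tr\big(\tau(C_1\otimes\dots\otimes C_n)\big)=\Tr(C_1\cdots C_n).
\end{equation}

\begin{theorem}[\cite{GLL}, Theorem 2.1]\label{formula}
If $n\ge1$ is prime to $q$, then $\tau$ preserves $eX^{\otimes n}$ and
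$$
\Br(U^n|X\otimes B)=N\cdot\Br(\tau|eX^{\otimes n}).
$$
In particular, the left hand side is $N$ times a sum of $\dim(eX^{\otimes n})$ $n$-th roots of unity.
\end{theorem}

\begin{proof}
Choose bases of $X$ and $B$. Lift the matrices of $h_i$ on $X$ and of $h^i$ on $B$ arbitrarily to matrices $A_i$ and $D_i$ over $\cO$, and put $\widetilde U=\sum_iA_i\otimes D_i$. Let $m$ be a power of $q$ with $m\equiv1\pmod n$. Define
\begin{align*}
Q&=\widetilde U_{01}\cdots\widetilde U_{0m}=\sum_{i_1,\dots,i_m}A_{i_1}\cdots A_{i_m}\otimes D_{i_1}\otimes\dots\otimes D_{i_m},\\
P&=\frac1N\sum_{i_1,\dots,i_n}\Tr(D_{i_1}\cdots D_{i_n})\,A_{i_1}\otimes\dots\otimes A_{i_n}.
\end{align*}
By \eqref{can}, $\overline Q$ is the action of $U$ on $X\otimes B^{\otimes m}$, and $\overline P$ is the action of $e$ on $X^{\otimes n}$. By cyclicity of the trace $P$ commutes with $\tau$, so $\tau$ preserves $eX^{\otimes n}$. We also have (as in \cite{GLL}, Lemma 3.2)
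\begin{equation}\label{grid}
\Tr(Q^n)=N^m\Tr(\tau P^m).
\end{equation}
Indeed, expanding the powers and using \eqref{shift} on the right, we find that each side equals
$$
\sum_{(i_{uv})}\Tr\Big(\prod_{u=1}^nA_{i_{u1}}\cdots A_{i_{um}}\Big)\prod_{v=1}^m\Tr(D_{i_{1v}}\cdots D_{i_{nv}}),
$$
where the sum is over all $n\times m$ arrays of indices and the first product is taken in increasing order of $u$.

Both traces in \eqref{grid} are traces of $m$-th powers. On the left, let $\sigma$ be the cyclic permutation of the last $m$ tensor factors for which $\sigma\widetilde U_{0v}\sigma^{-1}=\widetilde U_{0,v+1}$, $1\le v<m$. Put $T=\widetilde U_{01}\sigma$. Then
$$
T^m=\widetilde U_{01}\cdots\widetilde U_{0m}\,\sigma^m=Q.
$$
The $B$-module $B^{\otimes m}$ is free of rank $N^{m-1}$ by Lemma \ref{idem}(i), so Lemma \ref{cong} applied to $T^n$ gives
$$
\Tr(Q^n)\equiv\Br(\overline Q^{\,n})=N^{m-1}\Br(U^n|X\otimes B)\pmod{m\cO}.
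$$
On the right, $\tau P^m=(\tau P)^m$ because $\tau^m=\tau$. Since $\overline P$ is an idempotent, Lemma \ref{cong} applied to $\tau P$ gives
$$
\Tr(\tau P^m)\equiv\Br(\tau\overline P)=\Br(\tau|eX^{\otimes n})\pmod{m\cO}.
$$
As $N$ is a unit in $\cO$, the two sides of the claimed formula are congruent modulo $m$. They do not depend on $m$, which can be an arbitrarily large power of $q$. Hence they are equal.
\end{proof}

\section{Hopf algebras of dimension $p$}

\subsection{Eigenvalues of the canonical element}
In this subsection we keep the notation above and assume that $N=p$ is a prime different from $q$. The eigenvalues of $U$ lie in $\kk^\times$, so they are roots of unity of order prime to $q$. The first step, including its proof, is Proposition 4.2 of \cite{GLL}, which adapts the proof of Cauchy's theorem in \cite{KSZ}.

\begin{proposition}\label{cauchy}
Some eigenvalue of $U$ on $H\otimes B$ has order divisible by $p$.
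\end{proposition}

\begin{proof}
Let $r=\dim(eH)$. Then $0<r<p$ by Lemma \ref{idem}(ii), and $\Br(U|H\otimes B)=pr$ by Theorem \ref{formula}. If all the eigenvalues have order prime to $p$, then $\Br(U^p|H\otimes B)$ is a Galois conjugate of this integer, so it also equals $pr$. By Theorem \ref{formula} with $n=p$, the number $r$ is then a sum of $\dim(eH^{\otimes p})$ $p$-th roots of unity, and $\dim(eH^{\otimes p})=p^{p-1}r$ by Lemma \ref{idem}(i). Applying the homomorphism $\mathbb Z[\zeta_p]\to\mathbb F_p$, $\zeta_p\mapsto1$, we get $r\equiv p^{p-1}r\equiv0\pmod p$, a contradiction.
\end{proof}

Write the least common multiple of the orders of the eigenvalues of $U$ on $H\otimes B$ as $np^c$, with $n$ prime to $pq$. Then $c\ge1$, and on any $X\otimes Y$ the eigenvalues of $U^n$ are $p^c$-th roots of unity. Say that a simple $H$-module $X$ and a simple $B$-module $Y$ are \emph{linked} if $U^n$ has an eigenvalue other than $1$ on $X\otimes Y$. Linked modules exist by Proposition \ref{cauchy}.

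\begin{proposition}\label{count}
Suppose that $X$ and $Y$ are linked. Then:

(i) $\dim X=\dim Y$;

(ii) $X$ is linked to every nontrivial simple $B$-module;

(iii) $B$ is semisimple.
\end{proposition}

\begin{proof}
Assume first that $\dim X\le\dim Y$. Let $a(\lambda)$ be the multiplicity of the eigenvalue $\lambda$ of $U^n$ on $X\otimes B$, and let $\xi\ne1$ be an eigenvalue of $U^n$ on $X\otimes Y$. The number $\sum_\lambda a(\lambda)[\lambda]$ lies in $\mathbb Q(\zeta_{p^c})$, and by Theorem \ref{formula} it lies in $\mathbb Q(\zeta_n)$. So it is rational.

Now $\mathbb Q(\zeta_{p^c})$ has degree $p^c-p^{c-1}$. Thus the rational linear relations among the $p^c$-th roots of unity are spanned by the $p^{c-1}$ sums over the cosets of the group $\mu_p$ of $p$-th roots of unity. Hence $a$ becomes constant on each coset once its value at $1$ is suitably changed. In particular, $a$ is constant on $\xi\mu_p\setminus\{1\}$, a set with at least $p-1$ elements.

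The composition multiplicity $[B:Y]$ is at least $\dim Y$, so $a(\xi)\ge\dim Y$. Also $U$ acts trivially on $X\otimes\kk$, so $a(1)\ge[B:\kk]\dim X$. Therefore
\begin{align*}
p\dim X=\sum_\lambda a(\lambda)&\ge a(1)+(p-1)a(\xi)\\
&\ge[B:\kk]\dim X+(p-1)\dim Y\ge p\dim X,
\end{align*}
and equality holds throughout. This gives (i). It also shows that the trivial module accounts for all of $a(1)$, which gives (ii), and that $[B:\kk]=1$. If $f\in B$ is a primitive idempotent with $\varepsilon(f)=1$, then $\dim(fB)=[B:\kk]=1$. So $f$ is a right integral with $\varepsilon(f)=1$, and (iii) follows from Maschke's theorem (\cite{M}, Theorem 2.2.1).

If instead $\dim Y\le\dim X$, the same argument with $H$ and $B$ exchanged gives $\dim X=\dim Y$. So the initial assumption always holds.
\end{proof}

\subsection{Arbitrary fields}
For $q=p$ we use the theorem of Ng and Wang (\cite{NW}, Theorem 2.1): a Hopf algebra of dimension $p$ over an algebraically closed field $\kk$ of characteristic $p$ is either $\kk[\mathbb Z/p]$, or one of $\kk[x]/(x^p)$ and $\kk[x]/(x^p-x)$ with $x$ primitive. In particular, it is commutative.

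\begin{theorem}[\cite{GLL}, Corollary 1.2]\label{main}
A Hopf algebra $H$ of prime dimension $p$ over any field is commutative and cocommutative.
\end{theorem}

\begin{proof}
By duality it is enough to prove commutativity. Suppose that $H$ is not commutative. Fix a basis of $H$ and a nonzero coordinate $\gamma$ of the commutator of two basis vectors. The structure constants of $H$ and $\gamma^{-1}$ generate a finitely generated ring, whose quotient by a maximal ideal is a finite field. Reducing modulo this ideal and extending scalars, we obtain a noncommutative Hopf algebra of dimension $p$ over $\overline{\mathbb F}_q$ for some prime $q$. So we may assume that the ground field is $\kk=\overline{\mathbb F}_q$, and $q\ne p$ by the theorem of Ng and Wang.

Choose linked modules $X,Y$ and put $d=\dim X$. By Proposition \ref{count}, $B$ is semisimple, and $Y$ and all nontrivial simple $B$-modules have dimension $d$. We conclude as in \cite{GLL}. Since $\Hom_B(Y^*\otimes Y,\kk)\cong\End_B(Y)=\kk$, the trivial module occurs exactly once in $Y^*\otimes Y$. So $d$ divides $d^2-1$, that is, $d=1$. Hence $B\cong\kk^p$ as an algebra, and $H$ is the group algebra of a group of order $p$. Thus $H$ is commutative, a contradiction.
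\end{proof}

\begin{corollary}[\cite{E}, Theorem 8.6]\label{cor}
Every Hopf algebra of prime dimension $p$ over a field of characteristic $q>2$ which is not commutative and cocommutative satisfies \eqref{bound}.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, there is no such Hopf algebra for any $p$ and $q$.
\end{proof}

\end{document}
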